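\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Trudinger--Moser inequalities in Liouville quantum gravity]{Sharp Trudinger--Moser and Adams inequalities in Liouville quantum gravity: exact growth, existence and uniqueness of extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sharp Trudinger--Moser inequality for the area measure $\mu$ of Liouville quantum gravity with parameter $\gamma$. For $0<\gamma<2$ and a positive, continuous, non-decreasing function $g$, we prove that almost surely
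\[
\sup_{\substack{u\in H^1_0(\Omega)\\ \|\nabla u\|_2\le1}}\int_\Omega e^{\pi(2-\gamma)^2u^2}g(|u|)\,d\mu<\infty
\quad\Longleftrightarrow\quad
\int_1^\infty \frac{g(t)^{2/\gamma}}{t^2}\,dt<\infty .
\]
Thus the inequality holds at its critical exponent, and even with an unbounded extra factor. Whenever the supremum is finite it is attained, and the extremal is almost surely unique up to sign. In contrast with the Euclidean case, no $L^q$ perturbation destroys attainment.

For $\gamma=2$ exponential integrability is lost: $H^1_0(\Omega)$ embeds in $L^q(\mu)$ if and only if $q<1$.

The inequalities and the existence of extremals are proved for Gaussian multiplicative chaos in every dimension $n\ge2$ and for derivatives of every order $1\le m<n$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a bounded domain $\Omega\subset\R^n$, $n\ge2$, and an integer $1\le m<n$. Put $p=n/m$ and $p'=n/(n-m)$. We write $\nabla^m=\Delta^{m/2}$ for even $m$ and $\nabla^m=\nabla\Delta^{(m-1)/2}$ for odd $m$, and set
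\[
\B=\{u\in W^{m,p}_0(\Omega):\|\nabla^mu\|_p\le1\}.
\]
Functions in $\B$ may be unbounded, but they are exponentially integrable, as Trudinger \cite{Tr} showed for $m=1$. Moser \cite{Mo} for $m=1$, and Adams \cite{Ad} in general, found the constant $\beta(n,m)$ for which
\begin{equation}\label{adams}
\sup_{u\in\B}\int_\Omega e^{\beta|u|^{p'}}dx<\infty\quad\Longleftrightarrow\quad\beta\le\beta(n,m).
\end{equation}
In particular $\beta(2,1)=4\pi$. Ruf \cite{Ru} obtained the corresponding inequality on $\R^2$ under the full $H^1$ norm.

At the critical exponent the functional is not weakly continuous, and the existence of extremals is delicate. For $m=1$ it is due to Carleson and Chang \cite{CC}, Flucher \cite{Fl} and Lin \cite{Li}. Uniqueness on the disc was proved only recently, with computer assistance, by Li and Sun \cite{LS}. Attainment is also sensitive to lower order terms. Continuing \cite{CLZ}, Chen, Jiang, Lu and Zhu \cite{CJLZ} studied the integrand $e^{4\pi u^2}-1-\lambda|u|^q$ on $\R^2$ and found thresholds in $\lambda$ beyond which extremals cease to exist.

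Since the planar Dirichlet integral is conformally invariant, the same questions on a surface amount to replacing $dx$ by its area measure. For conical singularities see Troyanov \cite{Ty} and Adimurthi and Sandeep \cite{AS}. More generally, Cianchi \cite{Ci} for $m=1$, and Fontana and Morpurgo \cite{FM} for higher orders, showed that the supremum in \eqref{adams} stays finite for $\beta=\beta(n,m)d/n$ when $dx$ is replaced by a measure satisfying
\begin{equation}\label{frost}
\nu(B(x,r))\le Cr^d\qquad\text{for all }x\text{ and }r.
\end{equation}

These results leave the critical case undecided for the canonical random surfaces, those of Liouville quantum gravity \cite{DS}. Their area measure is a Gaussian multiplicative chaos in the sense of Kahane \cite{Ka}. Let $X$ be a centred Gaussian field on a domain $U\supset\overline\Omega$ with covariance
\[
C_X(x,y)=\log\frac1{|x-y|}+R(x,y),\qquad R\in C^\infty(U\times U).
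\]
The planar Gaussian free field is the main example. Let $X_\varepsilon$ be a mollification of $X$, and put $\gamma_c=\sqrt{2n}$. For $0<\gamma\le\gamma_c$ the chaos is the weak limit in probability
\begin{equation}\label{chaos}
\mu=\lim_{\varepsilon\to0}a_\varepsilon\, e^{\gamma X_\varepsilon-\frac{\gamma^2}{2}\E X_\varepsilon^2}\,dx ,
\end{equation}
where $a_\varepsilon=1$ if $\gamma<\gamma_c$ and $a_\varepsilon=\sqrt{\log(1/\varepsilon)}$ if $\gamma=\gamma_c$. Almost surely $\mu$ is finite on $\Omega$, has full support and is singular with respect to Lebesgue measure; see \cite{BP,JSW,Po}. Sobolev functions are defined $\mu$-almost everywhere by their traces (Lemma \ref{trace}). Set
\[
d=\frac{(\gamma_c-\gamma)^2}{2},\qquad \beta_\gamma=\frac dn\,\beta(n,m)=\Big(1-\frac{\gamma}{\gamma_c}\Big)^2\beta(n,m).
\]
For $\gamma<\gamma_c$ it is known that $\mu$ satisfies \eqref{frost} with every exponent smaller than $d$ \cite{GRV,Be}. This gives the inequality for $\beta<\beta_\gamma$. Does it hold at $\beta_\gamma$? What is the exact admissible growth? Do extremals exist, and do they survive perturbations? Our main results answer these questions.

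\begin{theorem}\label{main}
Let $0<\gamma<\gamma_c$, and let $g:[0,\infty)\to(0,\infty)$ be continuous and non-decreasing. Then
\[
\sup_{u\in\B}\int_\Omega e^{\beta_\gamma|u|^{p'}}g(|u|)\,d\mu
\]
is almost surely finite if
\begin{equation}\label{test}
\int_1^\infty\frac{g(t)^{\gamma_c/\gamma}}{t^{1+p'/2}}\,dt<\infty,
\end{equation}
and almost surely infinite otherwise. In particular, almost surely $\sup_{\B}\int_\Omega e^{\beta|u|^{p'}}d\mu<\infty$ if and only if $\beta\le\beta_\gamma$.
\end{theorem}

\begin{theorem}\label{crit}
Let $\gamma=\gamma_c$ and $q>0$. Almost surely, $\sup_{\B}\int_\Omega|u|^q\,d\mu<\infty$ if and only if $q<p'/2$.
\end{theorem}

For $\gamma<\gamma_c$, call a continuous function $F:[0,\infty)\to\R$ \emph{admissible} if $|F(t)|\le e^{\beta_\gamma t^{p'}}g(t)$ for some $g$ as in Theorem \ref{main} satisfying \eqref{test}. For $\gamma=\gamma_c$, require instead that $|F(t)|\le C(1+t^q)$ for some $0<q<p'/2$. Put
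\[
S(F)=\sup_{u\in\B}\int_\Omega F(|u|)\,d\mu .
\]

\begin{theorem}\label{ext}
Let $0<\gamma\le\gamma_c$ and let $F$ be admissible. Almost surely the following hold.
\begin{enumerate}
\item The functional is weakly continuous on $\B$, and $S(F)$ is attained.
\item Any two extremals satisfy $F(|u_1|)=F(|u_2|)$ $\mu$-almost everywhere.
\item If $m=1$ and $F$ is strictly increasing, the extremals are exactly $\pm w$ for one positive function $w$.
\end{enumerate}
\end{theorem}

For the constraint and the perturbations considered in \cite{CJLZ} we obtain the following.

\begin{corollary}\label{cor}
Let $n=2$ and $0<\gamma<2$. Almost surely, for all $\alpha>0$, $\lambda\in\R$ and $q>0$, the supremum
\[
\sup_{\substack{u\in H^1(\R^2)\\ \int_{\R^2}(|\nabla u|^2+u^2)dx\le1}}\int_\Omega\big(e^{\alpha u^2}-1-\lambda|u|^q\big)\,d\mu
\]
is finite and attained if $\alpha\le\pi(2-\gamma)^2$, and is infinite otherwise.
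\end{corollary}

\begin{remark}
In the plane, $g(t)=(1+t)^s$ with $s\ge0$ satisfies \eqref{test} exactly when $s<\gamma/2$. Any $g$ satisfying \eqref{test} can be multiplied by a suitable unbounded factor and still satisfy it, so there is no largest admissible growth. Theorem \ref{crit} with $q=1$ says that the critical Liouville measure does not belong to $H^{-1}(\Omega)$. For $\gamma=\gamma_c$ we determine only the admissible powers, and for $m\ge2$ we do not prove uniqueness up to sign.
\end{remark}

The table compares the three regimes on a bounded planar domain.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Measure & Functional bounded on $\B$ & Weakly continuous\\
\midrule
$dx$ & $e^{4\pi u^2}g(|u|)$ iff $g$ is bounded & no\\
$\mu$, $0<\gamma<2$ & $e^{\pi(2-\gamma)^2u^2}g(|u|)$ iff $\int_1^\infty g^{2/\gamma}t^{-2}dt<\infty$ & yes\\
$\mu$, $\gamma=2$ & $|u|^q$ iff $q<1$ & yes\\
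\bottomrule
\end{tabular}
\end{center}

We reduce Theorem \ref{main} to the exact size of the heaviest small balls of $\mu$. The reduction adapts Adams' argument so that no unbounded factor is lost. The estimates for balls are modelled on branching random walks. There the fluctuations of the minimal position were found by Hu and Shi \cite{HS} and A\"id\'ekon and Shi \cite{AiS}, and an integral test for it was proved by Hu \cite{Hu}. The barrier and change of measure arguments below come from that theory and from \cite{DRSV}. Logarithmic moduli of continuity for cascades and for critical chaos were obtained in \cite{B1,B2}; see Wong \cite{Wo} for optimality in the critical case. Our uniqueness argument follows the principle that the maximum of a Gaussian process is almost surely attained only once \cite{KP}.

Section 2 contains the deterministic estimates. In Section 3 we state three propositions about $\mu$ and deduce the main results. The propositions are proved in Sections 4, 5 and 6. The letter $C$ stands for constants whose value may change.

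\section{Preliminary results}

Let $\omega$ be the area of the unit sphere in $\R^n$. For $u\in C_c^\infty(\Omega)$ we have $u=K*\nabla^mu$, where $K(x)=\pm A_0|x|^{m-n}$ for even $m$ and $K(x)=\pm A_0|x|^{m-n-1}x$ for odd $m$. Adams' constant \cite{Ad} is given by
\[
\kappa:=\frac{\beta(n,m)}n=\frac1{\omega A_0^{p'}} .
\]
For $f\ge0$ and integers $j\ge0$ put
\[
If(x)=\int\frac{f(y)\,dy}{|x-y|^{n-m}},\qquad I_jf(x)=\int_{B(x,e^{-j})}\frac{f(y)\,dy}{|x-y|^{n-m}} .
\]
For a finite Borel measure $\nu$ on $\Omega$ we write $\nu^{(j)}=\sup_x\nu(\Omega\cap B(x,e^{-j}))$.

\begin{lemma}\label{near}
We have $\|I_jf\|_{L^p(\nu)}\le C\|f\|_p\sum_{i\ge j}(\nu^{(i)})^{1/p}$, where $C=C(n,m)$.
\end{lemma}

\begin{proof}
By H\"older's inequality, the shell $e^{-i-1}\le|x-y|<e^{-i}$ contributes at most $C\|f\|_{L^p(B(x,e^{-i}))}$ to $I_jf(x)$. By Fubini's theorem this function of $x$ has $L^p(\nu)$ norm at most $C(\nu^{(i)})^{1/p}\|f\|_p$. Now sum over $i\ge j$.
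\end{proof}

\begin{lemma}\label{trace}
Suppose that
\begin{equation}\label{small}
\lim_{j\to\infty}\ \sup_{\|f\|_p\le1}\nu\{I_jf>t\}=0\qquad\text{for every }t>0.
\end{equation}
Then the identity on $C_c^\infty(\Omega)$ extends uniquely to a linear trace map on $W_0^{m,p}(\Omega)$ which is continuous for convergence in $\nu$-measure. Moreover, weakly convergent sequences converge in $\nu$-measure.
\end{lemma}

\begin{proof}
Let $P_ju=(K\one_{\{|x|\ge e^{-j}\}})*\nabla^mu$. For $u\in\B\cap C_c^\infty(\Omega)$ we have, on $\Omega$,
\begin{equation}\label{split}
|P_ju|\le C(1+j)^{1/p'},\qquad|u-P_ju|\le A_0I_j|\nabla^mu| .
\end{equation}
Hence these functions form a bounded set in measure, and the map extends by density. Passing to the limit in \eqref{split}, we see that $u-P_ju\to0$ in measure uniformly for $u\in\B$. For each $x$, the map $u\mapsto P_ju(x)$ is a bounded linear functional. So $u_k\rightharpoonup u$ implies $P_ju_k\to P_ju$ pointwise, and the last assertion follows.
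\end{proof}

We use the following form of Adams' one-dimensional lemma.

\begin{lemma}\label{AG}
Let $d>0$, $\ell,B\ge0$, and let $\phi\ge0$ satisfy $\int_{-\ell}^\infty\phi^p\le1$. Put
\[
L(t)=\Big(\int_t^\infty\phi^p\Big)^{1/p},\qquad W(t)=\int_{-\ell}^t\phi+BL(t).
\]
Then $W(t)^{p'}\le t+\ell+B^{p'}$ and $\sum_{j\ge1}e^{d(W(j)^{p'}-j)}\le C(p,d,\ell,B)$.
\end{lemma}

\begin{proof}
The first bound is H\"older's inequality. Lemma 1 of \cite{Ad} states that
\[
\int_0^\infty\exp\Big[\Big(\int_0^\infty a(s,t)\phi(s)\,ds\Big)^{p'}-t\Big]dt\le C(p,B)
\]
whenever $\|\phi\|_p\le1$, $a\ge0$, $a(s,t)\le1$ for $s<t$, and $\|a(\cdot,t)\|_{L^{p'}(t,\infty)}\le B$. Take $a=1$ for $s<t$ and $a=B(\phi(s)/L(t))^{p-1}$ for $s>t$, the latter being $0$ if $L(t)=0$. After a translation and a dilation of $t$, this gives
\[
\int_{-\ell}^\infty e^{d(W(t)^{p'}-t)}dt\le C(p,d,\ell,B).
\]
For $t\in[j-1,j]$ we have $W(j)\le\int_{-\ell}^t\phi+(B+1)L(t)$. The sum is therefore controlled by the same integral with $B+1$ in place of $B$.
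\end{proof}

\begin{proposition}\label{criterion}
Let $d>0$. There is $C_0=C_0(n,m,d,\Omega)$ with the following property. If $G$ is positive, continuous and non-decreasing, and $\sup_{j\ge0}e^{dj}G(j+C_0)\nu^{(j)}<\infty$, then \eqref{small} holds and
\[
\sup_{u\in\B}\int_\Omega e^{d\kappa|u|^{p'}}G(\kappa|u|^{p'})\,d\nu<\infty .
\]
\end{proposition}

\begin{proof}
After dividing $\nu$ by a constant we have $\nu^{(j)}\le h_j:=e^{-dj}/G(j+C_0)$. Since $G$ is non-decreasing, Lemma \ref{near} gives
\begin{equation}\label{nearh}
\|I_jf\|_{L^p(\nu)}\le C(n,m,d)\,h_j^{1/p}\|f\|_p .
\end{equation}
This proves \eqref{small}. By Fatou's lemma it remains to consider $u\in\B\cap C_c^\infty(\Omega)$.

Let $f=|\nabla^mu|$, so that $\kappa^{1/p'}|u|\le\omega^{-1/p'}If$. The symmetric decreasing rearrangement $f^*$, regarded as a function of the radius, vanishes beyond $e^\ell$ for some $\ell=\ell(\Omega)\ge0$. Define $\phi(t)=\omega^{1/p}e^{-mt}f^*(e^{-t})$. Then $\int_{-\ell}^\infty\phi^p\le1$.

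Fix $j$ and put $r=e^{-j}$, $f_1=f\one_{\{f>f^*(r)\}}$ and $f_2=f-f_1$. The set where $f_1\ne0$ has measure at most $|B(0,r)|$, and
\[
\|f_1\|_p\le L(j),\qquad r^mf^*(r)\le CL(j).
\]
Since $f_2\le\min\{f,f^*(r)\}$, the Hardy--Littlewood rearrangement inequality yields
\[
If_2\le\int|y|^{m-n}\min\{f^*(|y|),f^*(r)\}\,dy\le\omega^{1/p'}\int_{-\ell}^j\phi+CL(j).
\]
Also $(I-I_j)f_1\le r^{m-n}\|f_1\|_1\le CL(j)$. By \eqref{nearh} and Chebyshev's inequality, $I_jf_1\le CL(j)$ outside a set of $\nu$-measure at most $h_j$. Thus, for some $B=B(n,m,d)$,
\[
\nu\{\kappa|u|^{p'}>W(j)^{p'}\}\le h_j\qquad(j\ge0).
\]

Take $C_0=1+\ell+B^{p'}$ and $\Phi(s)=e^{ds}G(s)$. The decreasing rearrangement of $\kappa|u|^{p'}$ with respect to $\nu$ is at most $W(j+1)^{p'}\le j+C_0$ on $(h_{j+1},h_j]$, and at most $C_0$ beyond $h_0$. Hence
\begin{align*}
\int_\Omega\Phi(\kappa|u|^{p'})\,d\nu&\le\nu(\Omega)\Phi(C_0)+\sum_{j\ge0}h_j\Phi\big(W(j+1)^{p'}\big)\\
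&\le\nu(\Omega)\Phi(C_0)+\sum_{j\ge0}e^{d(W(j+1)^{p'}-j)} .
\end{align*}
Lemma \ref{AG} completes the proof.
\end{proof}

\begin{lemma}\label{moser}
Let $D\subset\Omega$ be compact. There is $C_1$ such that for all $x_0\in D$ and all $j\ge C_1$, some $u\in\B\cap C_c^\infty(\Omega)$ satisfies $\kappa|u|^{p'}\ge j-C_1$ on $B(x_0,e^{-j})$.
\end{lemma}

\begin{proof}
Fix $t_0\ge0$ with $e^{-t_0}<\operatorname{dist}(D,\partial\Omega)$. Let $\eta_j$ be smooth, equal to $0$ for $t\le t_0$, to $t$ on $[t_0+1,j-1]$ and to $j$ for $t\ge j$, with derivatives of orders $1,\dots,m$ bounded independently of $j$. Put $v_j(x)=\eta_j(-\log|x-x_0|)$, and write $|\nabla^m\log|x||=A_1|x|^{-m}$.

The identity $v_j=K*\nabla^mv_j$ at $x_0$ reads $j=\omega A_0A_1j+O(1)$, so $\omega A_0A_1=1$. Therefore
\[
\|\nabla^mv_j\|_p^p\le\omega A_1^pj+C=\kappa^{p-1}j+C,
\]
and $u=v_j/\|\nabla^mv_j\|_p$ has the required property.
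\end{proof}

\section{The sharp inequalities and the attainability of $S(F)$}

We need three facts about the chaos. In the first two, $G$ is a deterministic, positive, non-decreasing function, and
\[
\mathcal I(G)=\int_1^\infty G(s)^{\gamma_c/\gamma}s^{-3/2}\,ds .
\]

\begin{proposition}\label{upper}
If $0<\gamma<\gamma_c$ and $\mathcal I(G)<\infty$, then almost surely $\sup_je^{dj}G(j)\mu^{(j)}<\infty$.
\end{proposition}

\begin{proposition}\label{lower}
If $0<\gamma\le\gamma_c$, $\mathcal I(G)=\infty$ and $D\subset\Omega$ is a closed cube, then almost surely
\[
\limsup_{j\to\infty}\ e^{dj}G(j)\sup_{x\in D}\mu(D\cap B(x,e^{-j}))=\infty .
\]
\end{proposition}

\begin{proposition}\label{decomp}
Let $\gamma=\gamma_c$ and $0<\varepsilon<1/2$. Almost surely there is $C<\infty$ such that, for every sufficiently large $T=2^i$, there are finite measures $\nu$ and $\rho$ with $\mu\le\nu+\rho$ on $\Omega$ and
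\[
\rho(\Omega)\le CT^{\varepsilon-1/2},\qquad\nu^{(j+1)}\le Cj^{-2p}\quad\text{for all }j\ge T.
\]
\end{proposition}

We assume them for now and prove the main results.

\begin{proof}[Proof of Theorem \ref{main}]
Define $G$ by $G(\kappa t^{p'})=g(t)$, and put $G(s)=G(0)$ for $s<0$. Then \eqref{test} is equivalent to $\mathcal I(G)<\infty$. This condition is unchanged when $G$ is translated. Note that $\beta_\gamma=d\kappa$.

If $\mathcal I(G)<\infty$, apply Proposition \ref{upper} to $G(\cdot+C_0)$ and then Proposition \ref{criterion}. If $\mathcal I(G)=\infty$, Lemma \ref{moser} bounds the supremum from below by
\[
e^{d(j-C_1)}G(j-C_1)\,\mu(D\cap B(x_0,e^{-j}))
\]
for all $x_0\in D$ and all large $j$. These quantities are unbounded by Proposition \ref{lower}.

The last assertion follows by taking $g=1$ and $g(t)=e^{\delta t^{p'}}$ with rational $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
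Proposition \ref{decomp} and Lemma \ref{near} give, for $\|f\|_p\le1$ and large $T=2^i$,
\[
\mu(\Omega\cap\{I_{T+1}f>t\})\le CT^{\varepsilon-1/2}+C(tT)^{-p}.
\]
Thus \eqref{small} holds. Taking $t=1$ and using \eqref{split}, we get $\mu\{|u|>CT^{1/p'}\}\le CT^{\varepsilon-1/2}$. Hence
\[
\sup_{u\in\B}\mu\{|u|>t\}\le Ct^{-p'(1/2-\varepsilon)}\qquad(t\ge1).
\]
As $\varepsilon$ is arbitrary, the supremum in the theorem is finite for $q<p'/2$.

For $q\ge p'/2$, use Lemma \ref{moser} and Proposition \ref{lower} with $d=0$ and $G(s)=(1+s)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
(1) If $g$ satisfies \eqref{test}, so does $\tilde g=gh$ for some continuous $h$ increasing slowly enough to infinity. By Theorem \ref{main} for $\tilde g$, the family $\{F(|u|):u\in\B\}$ is uniformly integrable with respect to $\mu$. For $\gamma=\gamma_c$ the same follows from Theorem \ref{crit} with a slightly larger $q$. Lemma \ref{trace} and Vitali's theorem give weak continuity on $\B$. Since $\B$ is weakly compact, $S(F)$ is attained.

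(2) Let $f\in C_c^\infty(U)$ and $\psi=\int C_X(\cdot,y)f(y)\,dy$. By the Cameron--Martin theorem, $X$ and $X+t\psi$ have equivalent laws. By \eqref{chaos}, so do $\mu$ and $e^{\gamma t\psi}\mu$. Put
\[
s(t)=\sup_{u\in\B}\int_\Omega F(|u|)e^{\gamma t\psi}\,d\mu .
\]
The supremum may be taken over a countable dense set of smooth functions, so it is measurable. The second derivatives in $t$ of these integrals are locally bounded, uniformly in $u$. Hence $s$ is locally semiconvex, and so it is differentiable outside a countable set.

By Fubini's theorem there is a deterministic $t$ at which $s$ is almost surely differentiable. By the equivalence of laws, $s$ is almost surely differentiable at $0$. For each extremal $u$ the corresponding integral touches $s$ from below at $0$, so
\[
\gamma\int_\Omega F(|u|)\psi\,d\mu=s'(0).
\]

Apply this to a countable dense family of functions $f$. Almost surely, for any two extremals, the signed measure $\sigma=(F(|u_1|)-F(|u_2|))\mu|_\Omega$ satisfies $\int C_X(\cdot,y)\,d\sigma(y)=0$ a.e.\ in $U$. Since $R$ is smooth, $\log|\cdot|*\sigma$ is smooth in $U$. It is also smooth outside $\overline\Omega$, hence on all of $\R^n$.

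Let $\chi$ be a smooth cut-off equal to $1$ near $0$. Then $(\chi\log|\cdot|)*\sigma\in C_c^\infty(\R^n)$. The Fourier transform of $\chi\log|\cdot|$ is asymptotic to a non-zero multiple of $|\xi|^{-n}$. Hence $\hat\sigma$ decays rapidly, and $\sigma$ has a smooth density. As $\mu$ is singular, $\sigma=0$.

(3) If $u$ is an extremal, so is $|u|$. An extremal has non-zero trace. It has norm $1$, since otherwise a multiple of it would give a larger value. By (2), two non-negative extremals have the same trace. Their average is then an extremal too and has norm $1$, so they coincide by strict convexity of the norm. Call this function $w$.

For $0\le\varphi\in C_c^\infty(\Omega)$ and $t>0$ we have $\|\nabla(w+t\varphi)\|_n\ge1$, because otherwise $w+t\varphi$ would be an extremal of norm less than $1$. Differentiating at $t=0$ shows that $w$ is a weak supersolution for the $n$-Laplacian. By the weak Harnack inequality, $w$ is locally bounded away from $0$. Every extremal $u$ satisfies $|u|=w$. Therefore $\one_{\{u>0\}}\in W^{1,n}_{\rm loc}(\Omega)$, this function is constant, and $u=\pm w$.
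\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose a large disc $\Omega'$ and $\chi\in C_c^\infty(\Omega')$ with $\chi=1$ near $\overline\Omega$, $0\le\chi\le1$ and $|\Delta\chi|\le1$. Then
\[
\int|\nabla(\chi u)|^2dx=\int\big(\chi^2|\nabla u|^2-\chi\Delta\chi\,u^2\big)dx\le\|u\|_{H^1(\R^2)}^2 .
\]
Apply Proposition \ref{criterion} and Lemma \ref{trace} in $\Omega'$ to the measure $\mu|_\Omega$, with $G(s)=(1+s)^{\gamma/8}$. As in the proof of Theorem \ref{ext}(1), the functional is bounded and weakly continuous on the unit ball of $H^1(\R^2)$ for all $\lambda$, $q$ and $\alpha\le\pi(2-\gamma)^2$.

The functions $v_j$ of Lemma \ref{moser} are bounded in $L^2(dx)$, so that lemma also holds for the full $H^1$ norm. This gives divergence for larger $\alpha$.
\end{proof}

\begin{remark}
Theorems \ref{main}--\ref{ext} also hold, up to the boundary, for the Liouville measure $\mu_h$ of the zero boundary free field $h$ on $\Omega\subset\R^2$, normalized as in \cite{DS}. Indeed, on $\Omega$ the free field of a larger disc has the law of both $h+\varphi$ and $h-\varphi$, where $\varphi$ is an independent centred Gaussian harmonic function. Moreover
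\[
\mu_h\le\cosh(\gamma\varphi)\mu_h=\tfrac12(\mu_{h+\varphi}+\mu_{h-\varphi}).
\]
So Propositions \ref{upper} and \ref{decomp} hold for $\mu_h$, while Proposition \ref{lower} is local. In the proof of uniqueness every $\psi\in C_c^\infty(\Omega)$ is a Cameron--Martin direction, which gives $\sigma=0$ directly.
\end{remark}

\section{The approximating fields and upper estimates for small balls}

From now on $c=\gamma_c$, so that $c^2=2n$. Fix a radial, non-negative, positive definite $k\in C_c^\infty(B(0,1))$ with $k(0)=1$. Let $\xi_0,\xi_1,\dots$ be independent smooth stationary centred Gaussian fields with covariance $\int_0^1k(e^s(x-y))\,ds$. Put
\[
Y_j(x)=\sum_{i<j}\xi_i(e^ix),\qquad V_j=cj-Y_j,\qquad\F_j=\sigma(\xi_i:i<j).
\]
If $|x-y|\ge e^{-j}$, the increments after time $j$ at $x$ and at $y$ are independent. Also $\xi_i(x)$ is a standard normal variable independent of $\nabla\xi_i(x)$, because $\nabla k(0)=0$.

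The limit field $Y$ has covariance $\int_0^\infty k(e^s(x-y))\,ds$, which differs from $C_X$ by a smooth function. By \cite[Theorem A]{JSW}, two such fields can be coupled so that their difference is continuous near $\overline\Omega$. By \eqref{chaos}, their chaos measures then differ by a density bounded above and below on $\Omega$. It is therefore enough to prove Propositions \ref{upper}--\ref{decomp} for the chaos of $Y$, which we again call $\mu$.

We use the following standard facts; see \cite{Ka,BP} for $\gamma<c$ and \cite{DRSV,Po} for $\gamma=c$.
\begin{itemize}
\item[(a)] For $\gamma\le c$, the measure $\mu$ is stationary and
\[
\mu=e^{\gamma Y_j-\gamma^2j/2}\mu_j=e^{(n-d)j-\gamma V_j}\mu_j ,
\]
where $\mu_j$ is independent of $\F_j$ and has the law of $A\mapsto e^{-nj}\mu(e^jA)$.
\item[(b)] For $\gamma<c$, bounded $A$ and $0<\vartheta<c^2/\gamma^2$, we have $\E\mu(A)^\vartheta<\infty$.
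\item[(c)] Almost surely the measures $V_je^{nj-cV_j}dx$ converge weakly to a constant multiple of the critical chaos, and their mass on a given cube has a positive limit. We normalize the constant to be $1$.
\end{itemize}

Let $(S_l)$ be a random walk with standard normal steps and $S_0=0$. Shifting the means of the Gaussian increments gives, for fixed $x$ and $\Psi\ge0$,
\begin{equation}\label{tilt}
\E\big[e^{n(T+l)-cV_{T+l}(x)}\Psi\big((V_{T+i}(x))_{i\le l}\big)\,\big|\,\F_T\big]=e^{nT-cv}\,\E\Psi\big((v+S_i)_{i\le l}\big),
\end{equation}
where the right side is evaluated at $v=V_T(x)$.

\begin{lemma}\label{walk}
For $z\ge0$ let $\tau(z)=\inf\{l:z+S_l<0\}$. For $l\ge1$ and $\varepsilon>0$,
\begin{gather}
\PP(\tau(z)>l)\le C(1+z)l^{-1/2},\label{w1}\\
\E[z+S_l;\ \tau(z)>l]\le z+1,\label{w2}\\
\E\sum_{i=0}^{\tau(z)}e^{-\varepsilon(z+S_i)}\le C_\varepsilon.\label{w3}
\end{gather}
\end{lemma}

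\begin{proof}
Estimate \eqref{w1} is classical \cite{Ko}. Write $\tau=\tau(z)$. The Gaussian tail is log-concave, so the overshoot $-(z+S_\tau)$ is stochastically dominated by $|S_1|$. Optional stopping then gives \eqref{w2}. Finally,
\[
(e^{\varepsilon^2/2}-1)\,\E\sum_{i<\tau\wedge l}e^{-\varepsilon(z+S_i)}=\E e^{-\varepsilon(z+S_{\tau\wedge l})}-e^{-\varepsilon z}\le1+\E e^{\varepsilon|S_1|}.
\]
Let $l\to\infty$ and add the term $i=\tau$ to obtain \eqref{w3}.
\end{proof}

Fix a closed cube $D$. Constants may now depend on $D$. For $s>0$ and $b\in\R$ define
\[
\theta_j=1+|e^{-j}\nabla Y_j|^{n+1},\qquad H_j(s,b)=e^{nj}\int_De^{-s(V_j-b)}\theta_j\,dx,\qquad H_j=H_j(c,0).
\]
Apply Morrey's inequality in $W^{1,n+1}$, at the scale $e^{-j}$, to $h=e^{-s(V_j-b)/(n+1)}$. For $x,y\in D$ it gives
\begin{equation}\label{morrey}
h(x)^{n+1}\le C_sH_j(s,b),\qquad|h(x)-h(y)|^{n+1}\le C_se^j|x-y|\,H_j(s,b).
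\end{equation}
Given an integer $T\ge0$ and a level $b$, put
\[
\tau_x=\inf\{j\ge T:V_j(x)<b\},\qquad\sigma=\inf_{x\in D}\tau_x .
\]

\begin{lemma}\label{key}
Let $s>c$. On the event $\{\sigma>T\}$,
\begin{equation}\label{k1}
\E\Big[\int_D\sum_{T\le j\le\tau_x}e^{nj-s(V_j(x)-b)}\theta_j(x)\,dx\,\Big|\,\F_T\Big]\le C_se^{cb}H_T .
\end{equation}
In particular the same bound holds for $\E[\sum_{T\le j\le\sigma}H_j(s,b)\mid\F_T]$. Moreover, almost surely,
\begin{equation}\label{k2}
\PP(\sigma<\infty\mid\F_T)\le Ce^{cb}H_T .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$. The vector $e^{-j}\nabla(Y_j-Y_T)(x)$ has bounded variance, and it is independent of $\F_T$ and of the path $(V_i(x))_i$. So we may replace $\theta_j(x)$ by $C\theta_T(x)$ in \eqref{k1}. With $z=V_T(x)-b\ge0$, formula \eqref{tilt} then bounds the contribution of $x$ by
\[
C\theta_T(x)\,e^{nT-cV_T(x)}e^{cb}\ \E\sum_{l=0}^{\tau(z)}e^{-(s-c)(z+S_l)} .
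\]
Now \eqref{k1} follows from \eqref{w3}.

On $\{T<\sigma<\infty\}$ we have $H_\sigma(2c,b)\ge1/C$ by \eqref{morrey}. So \eqref{k2} holds on $\{\sigma>T\}$ by Markov's inequality. On $\{\sigma=T\}$, \eqref{morrey} with $s=c$ shows that the right side of \eqref{k2} is at least $1$.
\end{proof}

For $a\ge0$ let $\mathcal E_{a,T}=\{V_j\ge-a\text{ on }D\text{ for all }j\le T\}$ and $\mathcal E_a=\bigcap_T\mathcal E_{a,T}$. Then
\begin{equation}\label{barrier}
\PP(\mathcal E_a^c)\le Ce^{-ca},\qquad\E[H_T;\mathcal E_{a,T}]\le C_aT^{-1/2}\quad(T\ge1).
\end{equation}
The first bound is \eqref{k2} with $T=0$ and $b=-a$. For the second, keep the barrier only at the point of integration, use the independence of $\theta_T(x)$, and apply \eqref{tilt} and \eqref{w1}.

\begin{proof}[Proof of Proposition \ref{upper}]
Take $D\supset\Omega$ and $c/\gamma<\vartheta<c^2/\gamma^2$. By (a) and H\"older's inequality on each ball,
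\[
\big(e^{dj+\gamma b}\mu^{(j)}\big)^\vartheta\le e^{nj\vartheta}\int_De^{-\gamma\vartheta(V_j(y)-b)}\mu_j(B(y,2e^{-j}))^{\vartheta-1}\,d\mu_j(y).
\]
By stationarity, scaling and (b), the random measure $\mu_j(B(y,2e^{-j}))^{\vartheta-1}d\mu_j(y)$ has expectation $Ce^{-nj(\vartheta-1)}dy$. It is independent of $\F_j$, so
\[
\E\big[(e^{dj+\gamma b}\mu^{(j)})^\vartheta\mid\F_j\big]\le CH_j(\gamma\vartheta,b).
\]
Since $\gamma\vartheta>c$, Lemma \ref{key} gives
\begin{align*}
&\PP\big(e^{dj+\gamma b}\mu^{(j)}>1\text{ for some }j\ge T\mid\F_T\big)\\
&\qquad\le\PP(\sigma<\infty\mid\F_T)+C\,\E\Big[\sum_{T\le j<\sigma}H_j(\gamma\vartheta,b)\,\Big|\,\F_T\Big]\le Ce^{cb}H_T .
\end{align*}

Choose $T=2^i$ and $e^{\gamma b}=G(2^{i+1})$. By \eqref{barrier}, the probability that $\mathcal E_a$ holds and $e^{dj}G(j)\mu^{(j)}>1$ for some $j\in[2^i,2^{i+1}]$ is at most $C_aG(2^{i+1})^{c/\gamma}2^{-i/2}$. These numbers are summable, because $G$ is monotone and $\mathcal I(G)<\infty$. The Borel--Cantelli lemma proves the assertion on $\mathcal E_a$. Now let $a\to\infty$.
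\end{proof}

\section{Lower estimates for small balls}

In this section $D$ is the cube of Proposition \ref{lower}. For $L\ge1$ and $T\ge1$ put
\begin{gather*}
D_T=\{x\in D:V_T(x)\le L\sqrt T\},\qquad Z_T=\int_{D_T}e^{nT-cV_T}dx,\\
\mathcal G_T=\big\{Z_T\ge L^{-2}T^{-1/2},\ H_T\le LT^{-1/2}\big\}\in\F_T .
\end{gather*}

\begin{lemma}\label{good}
The number $\eta(L)=\limsup_{T\to\infty}\PP(\mathcal G_T^c)$ tends to $0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
We have
\[
\int_DV_Te^{nT-cV_T}dx\le L\sqrt T\,Z_T+R_T,\qquad R_T:=\int_{D\setminus D_T}V_Te^{nT-cV_T}dx .
\]
By (c), the left side tends to some $Z'>0$. By \eqref{tilt} and \eqref{w1},
\[
\E[R_T;\mathcal E_a]\le\frac{|D|}{L\sqrt T}\,\E S_{T\wedge\tau(a)}^2=\frac{|D|}{L\sqrt T}\,\E[T\wedge\tau(a)]\le\frac{C_a}L .
\]
If the left side of the first display is at least $2L^{-1/2}$ and $R_T\le L^{-1/2}$, then $Z_T\ge L^{-2}T^{-1/2}$. Markov's inequality and \eqref{barrier} therefore give
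\[
\eta(L)\le Ce^{-ca}+\PP(Z'\le2L^{-1/2})+C_aL^{-1/2}.
\]
Let $L\to\infty$ and then $a\to\infty$.
\end{proof}

\begin{lemma}\label{second}
For each $L$ there are $\delta_L>0$ and $K_L<\infty$ with the following property. If $b\ge0$ and $\zeta:=e^{cb}T^{-1/2}\le\delta_L$, then on $\mathcal G_T$
\[
\PP\big(T<\sigma\le2T,\ H_\sigma(2c,b)\le K_L\mid\F_T\big)\ge\delta_L\zeta .
\]
\end{lemma}

\begin{proof}
We work on $\mathcal G_T$, and write $\E_T$ and $\PP_T$ for conditioning on $\F_T$. By \eqref{morrey}, $e^{-c(V_T-b)}\le CL\zeta$ on $D$. Hence $\sigma>T$ if $\zeta$ is small. For each $x$ the process
\[
M_j(x)=\exp\big(n(j\wedge\tau_x)-cV_{j\wedge\tau_x}(x)\big),\qquad j\ge T,
\]
is a martingale. Put
\[
N=\int_{D_T}M_{2T}(x)\one_{\{\tau_x\le2T\}}\,dx .
\]
On $D_T$ we have $V_T-b\le L\sqrt T$, so \eqref{tilt} gives
\[
\E_TN\ge\PP(S_T<-L\sqrt T)\,Z_T\ge\PP(S_1<-L)\,L^{-2}T^{-1/2}.
\]

We next bound the second moment. If $|x-y|\ge e^{-T}$, independence of the increments gives $\E_T[M_{2T}(x)M_{2T}(y)]=M_T(x)M_T(y)$. If $e^{-j}\le|x-y|<e^{1-j}$ with $j>T$, it gives
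\begin{align*}
\E_T[M_{2T}(x)M_{2T}(y)]&=\E_T[M_{j\wedge2T}(x)M_{j\wedge2T}(y)]\\
&\le\tfrac12\E_T[M_j(x)^2+M_j(y)^2].
\end{align*}
Summing a geometric series after time $\tau_x$, we also have
\[
\sum_{j>T}e^{-nj}M_j(x)^2\le C\sum_{T<j\le\tau_x}e^{nj-2cV_j(x)} .
\]
Thus \eqref{k1} with $s=2c$, together with $Z_T\le H_T$, yields
\[
\E_TN^2\le Z_T^2+Ce^{-cb}H_T\le\frac{C_L}{\zeta T}.
\]

By the Cauchy--Schwarz inequality, $\PP_T(\sigma\le2T)\ge\PP_T(N>0)\ge2\delta_L\zeta$ for a suitable $\delta_L$. Finally, Lemma \ref{key} gives
\[
\PP_T(\sigma<\infty,\ H_\sigma(2c,b)>K_L)\le CL\zeta/K_L,
\]
which is at most $\delta_L\zeta$ when $K_L$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
The series $\sum_iG(2^i)^{c/\gamma}2^{-i/2}$ diverges. Choose $\zeta_i>0$ with
\[
\zeta_i\to0,\qquad\sum_i\zeta_i=\infty,\qquad\zeta_i=o\big(G(2^i)^{c/\gamma}2^{-i/2}\big).
\]
Discard the indices with $\zeta_i<2^{-i/2}$; the remaining series still diverges. For the remaining indices put $T_i=2^i$ and $e^{cb_i}=\zeta_i2^{i/2}$. Then $b_i\ge0$ and
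\begin{equation}\label{gain}
G(T_i)e^{-\gamma b_i}\to\infty .
\end{equation}

Fix $L$. We claim that $\sum_i\zeta_i\one_{\mathcal G_{T_i}}=\infty$ with probability at least $1-\eta(L)$. Otherwise this sum is bounded by a constant on an event $E$ with $\PP(E)>\eta(L)$. Then $\liminf_i\PP(E\cap\mathcal G_{T_i})>0$, and the integral of the sum over $E$ is infinite, a contradiction.

Let $\mathcal A_i\in\F_{2^{i+1}}$ be the event of Lemma \ref{second} for $T_i$ and $b_i$. By the conditional Borel--Cantelli lemma, infinitely many $\mathcal A_i$ occur with probability at least $1-\eta(L)$.

Suppose that $\mathcal A_i$ occurs with $\sigma=j$ and $i$ large. Then $V_j<b_i$ at a point of $D$, and $H_j(2c,b_i)\le K_L$. By the second estimate in \eqref{morrey}, $V_j\le b_i+1$ on a ball $B'\subset D$ of radius $\delta e^{-j}$, where $\delta\in(0,1)$ depends only on $L$ and $D$. We choose its centre among the rational points in an $\F_j$-measurable way.

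Take $\varepsilon>0$ with $\PP(\mu(B(0,\delta))>\varepsilon)\ge1/2$. By (a), with conditional probability at least $1/2$ given $\F_j$,
\[
e^{dj}G(j)\mu(B')\ge\varepsilon e^{-\gamma}G(T_i)e^{-\gamma b_i}.
\]
For $A>0$ let $\Lambda_A$ be the event that $e^{dj}G(j)\mu(D\cap B(x,e^{-j}))>A$ for some $j$ and some $x\in D$. If infinitely many $\mathcal A_i$ occur, \eqref{gain} shows that $\PP(\Lambda_A\mid\F_j)\ge1/2$ for infinitely many $j$. By L\'evy's zero--one law, $\PP(\Lambda_A\mid\F_j)\to\one_{\Lambda_A}$ almost surely. Hence $\PP(\Lambda_A)\ge1-\eta(L)$.

Lemma \ref{good} now gives $\PP(\Lambda_A)=1$ for every $A$. Since $\mu(D)<\infty$, the proposition follows.
\end{proof}

\section{Decomposition of the critical measure}

For $\gamma=c$ the heaviest balls are too heavy for Lemma \ref{near} to apply directly. We remove the points at which $V_j$ falls below a logarithmic barrier, and show that they carry little mass.

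\begin{proof}[Proof of Proposition \ref{decomp}]
Let $D$ contain $\overline\Omega$ in its interior. Fix $a\ge0$ and $T=2^i\ge2$, and define $b_l\ge0$ by $e^{-cb_l/2}=l^{-4p-3}$. For $J\ge T$ consider on $D$ the measure
\[
(V_J+a)\,\one_{\{V_l\ge-a\text{ for all }l\le J\}}\,e^{nJ-cV_J}dx .
\]
Let $\nu_J$ be its restriction to the points where $V_l\ge b_l$ for all $l\in[T,J]$, and let $\rho_J$ be the remainder.

To estimate $\E\rho_J(D)$, apply \eqref{tilt} and stop the walk at the first $l\ge T$ with $S_l<b_l$. Splitting this time into dyadic intervals and using \eqref{w2} and \eqref{w1}, we get
\begin{equation}\label{rho}
\E\rho_J(D)\le|D|\sum_{r\ge0}\big(a+b_{2^{r+1}T}+1\big)\PP(\tau(a)>2^rT)\le C_a\frac{\log T}{\sqrt T}.
\end{equation}

Let $f_J$ be the density of $\nu_J$. For $T\le l\le J$, formulas \eqref{tilt} and \eqref{w2} give
\[
\E[f_J(x)\mid\F_l]\le Q_l(x):=(V_l(x)+a+1)\one_{\{V_l(x)\ge b_l\}}e^{nl-cV_l(x)}
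\]
and
\[
\E Q_l(x)^2=e^{nl}\,\E\big[(S_l+a+1)^2e^{-cS_l};\ S_l\ge b_l\big]\le C_ae^{nl}l^{-4p-3}.
\]
If $|x-y|\ge e^{-l}$, then $f_J(x)$ and $f_J(y)$ are conditionally independent given $\F_l$. The Cauchy--Schwarz inequality then gives $\E[f_J(x)f_J(y)]\le C_ae^{nl}l^{-4p-3}$. For $l=J$ this bound holds for all $x$ and $y$. Summing over shells, we obtain for $T\le j\le J$
\begin{equation}\label{nu}
\E\,(\nu_J\otimes\nu_J)\{|x-y|<e^{-j}\}\le C_a\sum_{l\ge j}l^{-4p-3}\le C_aj^{-4p-2}.
\end{equation}

Put
\[
\Xi_J=T^{1/2-\varepsilon}\rho_J(D)+\sum_{j=T}^Jj^{4p}\,(\nu_J\otimes\nu_J)\{|x-y|<e^{-j}\}.
\]
By \eqref{rho}, \eqref{nu} and Fatou's lemma, $\E\liminf_J\Xi_J\le C_aT^{-\varepsilon}\log T$. This is summable over $T=2^i$. So almost surely, for every large such $T$, there is a subsequence along which $\Xi_J<1$.

Along this subsequence $\rho_J(D)\le T^{\varepsilon-1/2}$, and
\[
\nu_J(B(x,e^{-j-1}))\le j^{-2p}\qquad\text{for all }x\text{ and }T\le j\le J.
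\]
In particular the total masses are bounded. Pass to weak limits $\nu$ and $\rho$; they satisfy the same bounds, now for all $j\ge T$. On $\mathcal E_a$ we have $\nu_J+\rho_J\ge V_Je^{nJ-cV_J}dx$ on $D$, so (c) gives $\mu\le\nu+\rho$ on $\Omega$. Letting $a\to\infty$ and using \eqref{barrier} completes the proof.
\end{proof}

\end{document}
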